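\documentclass[10pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Selection of the minimal quasi-stationary distribution]{Self-Interacting Jump Processes on Infinite State Spaces:\\ Selection of the Minimal Quasi-Stationary Distribution}
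\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Markov process which, each time it is killed, restarts from a point drawn from its own occupation measure $L_t$. This self-interacting process is the algorithm of Aldous, Flannery and Palacios for computing a quasi-stationary distribution (QSD). On an infinite state space there is often a continuum of QSD. Each is an equilibrium of the dynamics, and large deviations at speed $t$ need not tell them apart. We prove that $L_t$ nevertheless converges almost surely to the set of minimal QSD. No spectral gap is required. For jump processes the result holds under the conditions of the existence theorem of Ferrari, Kesten, Mart\'inez and Picco, and it extends to Polish state spaces. We also address the selection problem for the Fleming--Viot particle system under the same conditions. There selection holds if the jump rates are bounded, but it fails for an explicit chain with unbounded rates on which the self-interacting process converges.
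\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a Markov jump process on a countable set $S$ that moves from $x$ to $y$ at rate $q_{xy}$ and is killed at rate $\kappa(x)$. This paper concerns the process $\{X_t\}_{t\ge0}$ that follows the dynamics of $Y$ and, whenever it is killed, restarts from a point drawn from its occupation measure $L_t\doteq\frac1t\int_0^t\delta_{X_s}ds$. It is the self-interacting jump process whose rates at time $t$ are $Q_{xy}(L_t)$, for the affine family
\[
Q_{xy}(\gamma)=q_{xy}+\kappa(x)\gamma(y),\qquad x\ne y .
\]
We determine the large time behavior of $L_t$ and of the empirical killing flux $R_t$, which is the number of restarts in $[0,t]$ divided by $t$. The scheme was proposed, in discrete time, by Aldous, Flannery and Palacios \cite{AFP} in order to compute a \emph{quasi-stationary distribution} (QSD) of $Y$. This is a law that is preserved by the evolution of $Y$ conditioned on survival. Under a QSD the lifetime of $Y$ is exponential, and we call its parameter the \emph{rate} of the QSD.

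For an irreducible chain on a finite set the QSD is unique and $L_t$ converges to it. Large deviation principles (LDP) for finite state self-interacting models with affine dependence on $L_t$ were proved by Budhiraja, Waterbury and Zoubouloglou \cite{BWZ} in discrete time and by Budhiraja and Coghi \cite{BC} in continuous time. Both papers are motivated in part by this scheme. Many killed processes that arise in queueing and population models, however, have an infinite state space, and there even the law of large numbers is in question. The M/M/1 queue with arrival rate $p$ and service rate $q>p$, killed when it empties, has one QSD for every rate in $(0,(\sqrt q-\sqrt p)^2]$. Each of them solves the equilibrium equation $\gamma Q(\gamma)=0$, so the variational formula of \cite{BC} assigns cost zero to each. Proposition \ref{prop:speed} confirms that none of them is exponentially unlikely. The one of practical interest is the \emph{minimal} QSD, which has the largest rate. The \emph{selection problem} asks whether an approximation scheme finds it; see \cite{GJ} for a survey.

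Our main result, Theorem \ref{thm:main}, answers this question for the self-interacting process. For an irreducible jump process with lifetime $\zeta$, it is enough that
\begin{equation}\label{eq:remote}
\lim_{x\to\infty}\PP_x(\zeta\le t)=0\quad\text{for every }t>0 .
\end{equation}
This is the setting in which Ferrari, Kesten, Mart\'inez and Picco \cite{FKMP} characterized the existence of a QSD. We show that, as soon as one QSD exists, $L_t$ converges almost surely to the set of minimal QSD and $R_t$ converges to their common rate. In many examples this set is a single point. The theorem is proved on Polish spaces under a weaker condition than \eqref{eq:remote}. It covers every nonexplosive birth and death process that has a QSD, subcritical branching processes, and Brownian motion with negative drift on the half-line.

The other standard scheme for computing QSD is the Fleming--Viot system \cite{BHM,FM}, in which each of $N$ copies of $Y$ restarts from the current position of another copy. Theorem \ref{thm:FV} shows that, under \eqref{eq:remote}, its stationary empirical measure also selects the minimal QSD when the jump rates are bounded. The same theorem shows that Fleming--Viot selection is false in general. We exhibit a chain that satisfies \eqref{eq:remote} and has a unique minimal QSD, for which this empirical measure has no deterministic limit. On that chain, interaction with one's own past is consistent and interaction between particles is not.

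Let us describe what was known. For the self-interacting scheme, the finite case is treated in \cite{AFP,BCl,BGZ}, and a version with several particles in \cite{BFW}. Convergence was extended to compact spaces in \cite{BCP,WRS} and to diffusions in bounded domains in \cite{BCV}. The closest result is that of Mailler and Villemonais \cite{MV}, who treat noncompact spaces under Lyapunov conditions. All of these works concern semigroups with a spectral gap in a suitable norm, which excludes the M/M/1 queue. To our knowledge no convergence result for the scheme was available without a gap. Laws of large numbers without a gap are known for branching Markov processes with precise semigroup asymptotics \cite{JS,LS}; no such asymptotics are used here.

For the Fleming--Viot system, selection was proved for subcritical branching in \cite{AFGJ} and under Lyapunov conditions in \cite{Vil15,CV}. Tough \cite{Tough} proved it for Brownian motion with drift $-1$, which has no gap. For the M/M/1 queue, ergodicity of the particle system is studied in \cite{AT} and numerical evidence for selection is given in \cite{Maric}.

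Some limitations should be stated. When there are several minimal QSD, we do not prove that $L_t$ settles on one of them. Our tightness condition, Assumption \ref{assu}(c), is not implied by the Lyapunov conditions of \cite{MV}. We prove no LDP, and on the speed of convergence we give only the negative results of Proposition \ref{prop:speed}.

The proof of Theorem \ref{thm:main} does not use the ODE method of stochastic approximation. We embed the process in a branching process in the manner of Athreya and Karlin \cite{AK}, as was done in the finite case in \cite{AFP}. The only spectral information we need is the almost sure exponential growth rate of this branching process (Section \ref{sec:embed}). Over a window whose length is a small fraction of the elapsed time, the population is close to its conditional mean. This mean is a power series in time with nonnegative coefficients. The growth rate then determines, through a Chernoff bound, which terms of the series dominate. That forces $L_t$ to be an approximate eigenmeasure with the extremal eigenvalue (Section \ref{sec:aqs}). This last step is a pathwise relative of the ratio limit argument of Kingman and Orey \cite{KO}. Section \ref{sec:select} deduces Theorem \ref{thm:main}, and Section \ref{sec:speed} discusses the speed of selection.

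The Fleming--Viot system is treated in Section \ref{sec:FV}. For the positive result we follow the outline of \cite{Tough}, which is to bound the stationary killing rate from below and then pass to a law that is invariant for the conditioned evolution. Section \ref{sec:examples} gives examples.

\subsection{Notation}
For a Polish space $S$, $\clp(S)$ is the set of probability measures with the weak topology and $C_b(S)$ is the set of bounded continuous functions. We write $\mu(f)$ for $\int f\,d\mu$ and $\|\mu\|$ for the total variation norm. Kernels act on functions to the right and on measures to the left. On a countable set, $x\to\infty$ means that $x$ leaves every finite subset. The letter $C$ denotes finite constants whose value may change.

\section{Model and Notation}\label{sec:model}

Let $S$ be a Polish space. Let $Y$ be a time homogeneous Markov process on $S$ with right continuous paths, killed at a time $\zeta$. Its law $\PP_x$ is measurable in the starting point $x$, and $\PP_x(0<\zeta<\infty)=1$ for all $x$. Set
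\[
P_tf(x)\doteq\E_x[f(Y_t);\,t<\zeta],\qquad Gf\doteq\int_0^\infty P_tf\,dt .
\]
A measure $\nu\in\clp(S)$ is a QSD with rate $\theta$ if $\nu P_t=e^{-\theta t}\nu$ for all $t\ge0$. Necessarily $\theta>0$. Fix $x_0\in S$ and define
\begin{equation}\label{eq:lambda}
\la\doteq-\limsup_{t\to\infty}\frac1t\log P_t1(x_0)=\sup\{\theta\ge0:\E_{x_0}e^{\theta\zeta}<\infty\}.
\end{equation}
Let $\clm$ be the set of QSD with rate $\la$.

The process $X$ is a concatenation of \emph{excursions}, each of which is a copy of $Y$ run until it is killed. The first excursion starts at $x_0$. If the $n$th excursion ends at time $\tau_n$, then, given the past, the next one has law $\int\PP_x\,L_{\tau_n}(dx)$. Here
\[
L_t\doteq\frac1t\int_0^t\delta_{X_s}\,ds,\qquad R_t\doteq\frac1t\,\#\{n\ge1:\tau_n\le t\}.
\]
We will only consider the case $\la>0$, in which $\tau_n\to\infty$ a.s.\ (see Section \ref{sec:embed}).

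By the \emph{countable setting} we mean that $S$ is countably infinite and discrete, and that $Y$ is an irreducible nonexplosive jump process with jump rates $q_{xy}$ and killing rates $\kappa(x)$. The total rate at $x$ is $q_x\doteq\kappa(x)+\sum_{y\ne x}q_{xy}<\infty$. In this setting weak convergence in $\clp(S)$ is the same as convergence in total variation.

In the countable setting with $\kappa$ bounded, the \emph{Fleming--Viot system} $\mathbf X_t=(X^1_t,\dots,X^N_t)$, $N\ge2$, is defined as follows. The particles move as independent copies of $Y$. A particle that is killed jumps at once to the position of one of the other $N-1$ particles, chosen uniformly. We write $m_t\doteq N^{-1}\sum_i\delta_{X^i_t}$, and $J_t$ is the number of killings in $[0,t]$.

\section{Main Results}

\begin{assumption}\label{assu}\leavevmode
\begin{enumerate}[(a)]
\item For every $t>0$, $P_t$ maps $C_b(S)$ into itself.
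\item $P_11(x_0)>0$, and for every compact $K\subset S$ there are $r\ge1$ and $c>0$ such that $P_r(x,\cdot)\ge cP_1(y,\cdot)$ for all $x,y\in K$.
\item For all $m>1$ and $\eps>0$ there is a compact $K\subset S$ such that
\[
\sup_{x\in S}\PP_x(1<\zeta\le m,\ Y_1\notin K)\le\eps .
\]
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:when}
In the countable setting (a) is trivial, and (b) holds because $P_2(x,\cdot)\ge P_1(x,y)P_1(y,\cdot)$. For elliptic diffusions, (b) is the parabolic Harnack inequality. Part (c) follows from \eqref{eq:remote} by the Markov property at time $1$. It also holds in the opposite situation, where the family $\{P_1(x,\cdot)\}_{x\in S}$ is tight, for instance when $S$ is compact.
\end{remark}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{assu} holds. Then $\la<\infty$, and a QSD exists if and only if $\la>0$. In that case $\la$ is the largest rate of a QSD, and the following hold almost surely.
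\begin{enumerate}[(a)]
\item $R_t\to\la$ as $t\to\infty$.
\item Every sequence of times tending to infinity has a subsequence along which $L_t$ converges in $\clp(S)$ to an element of $\clm$.
\end{enumerate}
In particular, if $\clm=\{\nu\}$ then $L_t\to\nu$ almost surely.
\end{theorem}

Theorem \ref{thm:main} is deduced in Section \ref{sec:select} from the next result, whose hypotheses do not refer to the topology of $S$. It is proved in Sections \ref{sec:embed} and \ref{sec:aqs}.

\begin{theorem}\label{thm:aqs}
Suppose that $0<\la<\infty$, and that for every $\theta>\la$ there is a measurable $h:S\to(0,1]$ with
\begin{equation}\label{eq:sub}
P_th\ge e^{-\theta t}h\quad\text{for all }t\ge0 .
\end{equation}
Then $R_t\to\la$ a.s., and for every $s>0$ and every bounded measurable $g:S\to\R$,
\begin{equation}\label{eq:aqs}
L_t(P_sg)-e^{-\la s}L_t(g)\to0\quad\text{a.s.\ as }t\to\infty .
\end{equation}
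\end{theorem}

The following proposition, proved in Section \ref{sec:speed}, shows that the selection is not visible at the exponential scale and can be very slow.

\begin{proposition}\label{prop:speed}
Suppose that the hypotheses of Theorem \ref{thm:aqs} hold.
\begin{enumerate}[(a)]
\item In the countable setting with $\sup_xq_x<\infty$, every QSD $\nu$, minimal or not, satisfies
\[
\lim_{t\to\infty}\frac1t\log\PP(\|L_t-\nu\|\le\eps)=0\quad\text{for all }\eps>0 .
\]
\item If $e^{\la t}P_t1(x_0)\to0$, then $\limsup_{t\to\infty}(\log t)^{1+\eps}(R_t-\la)=\infty$ a.s., for every $\eps>0$.
\end{enumerate}
\end{proposition}

Our last result, proved in Section \ref{sec:FV}, concerns the particle system.

\begin{theorem}\label{thm:FV}
In the countable setting, suppose that $\kappa$ is bounded, that \eqref{eq:remote} holds and that $\la>0$.
\begin{enumerate}[(a)]
\item For every $N\ge2$ the Fleming--Viot system is positive recurrent. Denote by $m^N$ its empirical measure under the stationary law.
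\item Suppose that $\sup_xq_x<\infty$, or that $\int_0^\infty e^{\la t}P_t(x,x)\,dt=\infty$ for some (equivalently, every) $x$. Then $\inf_{\nu\in\clm}\|m^N-\nu\|\to0$ in probability as $N\to\infty$.
\item There is a process satisfying the hypotheses in the first sentence for which $\clm$ is a single point, but $m^N$ does not converge in probability to any deterministic measure.
\end{enumerate}
\end{theorem}

\section{Branching Representation and Growth Estimates}\label{sec:embed}

In this section and the next, the hypotheses of Theorem \ref{thm:aqs} are in force, and $\al\doteq1/\la$.

\subsection{The representation}
We add an \emph{age} coordinate and work on $\hat S\doteq S\times\R_+$. An excursion started from $(x,a)$ is identified with the measure $\xi=\int_0^\zeta\delta_{(Y_t,a+t)}dt$, where $Y$ has law $\PP_x$. The operators $P_t$ and $G$ are extended to $\hat S$ by $P_tf(x,a)=\E_x[f(Y_t,a+t);t<\zeta]$. Thus $\E\xi(f)=Gf(x,a)$, and by the semigroup property
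\begin{equation}\label{eq:Gn}
G^nf=\int_0^\infty\frac{t^{n-1}}{(n-1)!}\,P_tf\,dt,\qquad n\ge1 .
\end{equation}

Consider a branching process, in a new time variable $u$, whose individuals are excursions. At time $0$ there is one excursion, started from $(x_0,0)$. An excursion $\xi$ born at time $u_0$ has children at the points $(z,u)$ of a Poisson random measure with intensity $\xi(dz)\,du$ on $\hat S\times(u_0,\infty)$. The child attached to $(z,u)$ is an independent excursion started from $z$ and born at time $u$. Let $\eta_u$ be the sum of the excursions born by time $u$, let $\cln_u$ be their number, and put $Z_u\doteq\eta_u(1)$. Let $\{\clf_u\}$ be the natural filtration.

For $f\ge0$, generation $n$ contributes $u^nG^{n+1}f(x_0,0)/n!$ to $\E\eta_u(f)$. Put
\[
B(z)\doteq\sum_{n\ge0}\frac{z^n}{(n!)^2}\le e^{2\sqrt z},\qquad e^{vG}\doteq\sum_{n\ge0}\frac{v^nG^n}{n!}.
\]
Summing over generations, from time $0$ and from time $u$ respectively, gives
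\begin{equation}\label{eq:mean}
\E\eta_u(f)=\int_0^\infty B(ut)\,P_tf(x_0,0)\,dt,\qquad \E[\eta_{u+v}(f)\mid\clf_u]=\eta_u(e^{vG}f).
\end{equation}
Termwise integration shows that
\begin{equation}\label{eq:laplace}
\int_0^\infty B(ut)e^{-\theta t}dt=\theta^{-1}e^{u/\theta},\qquad\theta>0 .
\end{equation}
Since $\E\cln_u=1+\int_0^u\E Z_v\,dv$, it follows from \eqref{eq:lambda} that
\begin{equation}\label{eq:first}
\E Z_u+\E\cln_u\le C_\beta e^{\beta u}\quad\text{for every }\beta>\al .
\end{equation}
In particular there is no explosion. Given $\eta_0$, the first excursion has infinitely many i.i.d.\ children, so $\cln_u\to\infty$ and $Z_u\to\infty$.

Births occur at rate $Z_u$, and the starting point of the newborn excursion has law $\eta_u/Z_u$. Hence the excursions, listed in order of birth and with ages forgotten, have the law of the excursions of $X$. We use them to construct $X$. Then $\tau_n\to\infty$ and
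\begin{equation}\label{eq:link}
Z_u=\tau_{\cln_u},\qquad R_{Z_u}=\cln_u/Z_u,\qquad L_{Z_u}(g)=\eta_u(g)/Z_u\quad\text{for }g:S\to\R .
\end{equation}

\subsection{Growth of the mass and of the ages}

\begin{lemma}\label{lem:growth}
Almost surely, $u^{-1}\log Z_u\to\al$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:first}, the Borel--Cantelli lemma at integer times, and the monotonicity of $Z$.

For the lower bound fix $\theta>\la$, a function $h$ as in \eqref{eq:sub}, and $m>0$. To each excursion attach the number $\chi\doteq\int_0^{\zeta\wedge m}h(Y_t)\,dt\in(0,m]$. By \eqref{eq:sub},
\[
\E_x\chi\ge\beta h(x),\qquad\beta\doteq(1-e^{-\theta m})/\theta .
\]
Let $H_u$ be the sum of these numbers over the excursions born by time $u$. Then $H_u\le\eta_u(h)\le Z_u$. The children of the first excursion alone ensure that $H_u\to\infty$.

Fix $b>0$ and let $\sigma$ be the first time at which $H_u\ge b$. For $u\ge\sigma$, the compensator of the decreasing process $1/H_u$ decreases at rate
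\[
\int\eta_u(dz)\,\E_z\Big[\frac1{H_u}-\frac1{H_u+\chi}\Big]\ge\frac{\beta\,\eta_u(h)}{H_u(H_u+m)}\ge\frac{\beta'}{H_u},\qquad\beta'\doteq\frac{\beta b}{b+m},
\]
where the expectation is over $\chi$ only. So $v\mapsto e^{\beta'v}/H_{\sigma+v}$ is a nonnegative supermartingale, and its paths are a.s.\ bounded. This gives $\liminf u^{-1}\log Z_u\ge\beta'$. Now let $b\to\infty$, then $m\to\infty$, and then $\theta\downarrow\la$.
\end{proof}

\begin{lemma}\label{lem:age}
There is a constant $A>0$ such that a.s., for all large $u$, the measure $\eta_u$ is carried by $S\times[0,Au]$.
\end{lemma}

\begin{proof}
Take $f(x,a)=e^{\la a/3}$ in \eqref{eq:mean}. Since $P_t1(x_0)\le Ce^{-2\la t/3}$, \eqref{eq:laplace} gives $\E\eta_u(f)\le Ce^{3\al u}$. The age marginal of an excursion is Lebesgue measure on an interval, and this interval starts inside the interval of the parent. Following ancestors, we see that if $\eta_u$ charges ages larger than $b+1$, then $\eta_u(S\times(b,\infty))\ge1$. This event has probability at most $Ce^{3\al u-\la b/3}$. Take $b=12\al^2u$, and use the Borel--Cantelli lemma at integer times and the monotonicity of $\eta$.
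\end{proof}

\section{Asymptotic Quasi-Stationarity}\label{sec:aqs}

The operator $G$ is in general unbounded. Lemma \ref{lem:age} allows us to work with functions that vanish at large ages, and on these the powers of $G$ decay factorially. This is what gives concentration over a long window.

Let $\T\doteq\{\sqrt j:j\in\N\}$, and fix $\delta\in(0,1/8)$ with $4\sqrt{6A\delta}<\al/4$. For $w\in\T$ we write throughout this section
\[
u\doteq(1-\delta)w,\qquad v\doteq\delta w,\qquad\mathbf 1_w(x,a)\doteq1_{\{a\le3Aw\}} .
\]

\begin{lemma}\label{lem:conc}
For $w\in\T$, let $r_w\in[0,2v]$ and $f_w:\hat S\to\R$ be deterministic, with $|f_w|\le C\mathbf 1_w$. Then a.s., as $w\to\infty$ in $\T$,
\[
\eta_{u+r_w}(f_w)-\eta_u(e^{r_wG}f_w)=o(Z_u).
\]
\end{lemma}

\begin{proof}
Ages increase at unit speed, so $P_tf_w=0$ for $t>3Aw$. By \eqref{eq:Gn}, $|G^nf_w|\le C(3Aw)^n\mathbf 1_w/n!$. Therefore
\[
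|e^{rG}f_w|\le CB(3Awr)\mathbf 1_w\le Ce^{2w\sqrt{6A\delta}}\,\mathbf 1_w,\qquad0\le r\le2v .
\]
By \eqref{eq:mean}, $M_r\doteq\eta_{u+r}(e^{(r_w-r)G}f_w)$, $0\le r\le r_w$, is a martingale. It has finite variation and jumps only at births. Every excursion satisfies $\xi(\mathbf 1_w)\le3Aw$, so each jump is at most $Cwe^{2w\sqrt{6A\delta}}$ in absolute value. Using \eqref{eq:first} and the choice of $\delta$,
\[
\E(M_{r_w}-M_0)^2\le Cw^2e^{4w\sqrt{6A\delta}}\,\E\cln_{(1+\delta)w}\le Ce^{3\al w/2}.
\]
Hence $\PP(|M_{r_w}-M_0|>e^{7\al w/8})\le Ce^{-\al w/4}$, which is summable over $\T$. Finally $e^{7\al w/8}=o(Z_u)$ by Lemma \ref{lem:growth}, because $\delta<1/8$.
\end{proof}

Define the random power series
\[
F_w(r)\doteq\eta_u(e^{rG}\mathbf 1_w)=\sum_{n\ge0}\frac{r^n}{n!}\,\eta_u(G^n\mathbf 1_w),
\]
and the random probability measure on the nonnegative integers
\[
p_w(n)\doteq\frac{v^n\,\eta_u(G^n\mathbf 1_w)}{n!\,F_w(v)} .
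\]
By Lemmas \ref{lem:age} and \ref{lem:conc}, for each deterministic choice of $r_w\in[0,2v]$,
\begin{equation}\label{eq:FZ}
F_w(r_w)/Z_{u+r_w}\to1\quad\text{a.s.}
\end{equation}
In particular $F_w(v)/Z_w\to1$. The next lemma turns the exponential growth rate into a ratio limit.

\begin{lemma}\label{lem:chernoff}
Almost surely, as $w\to\infty$ in $\T$,
\[
\sum_np_w(n)\Big|\frac nv-\al\Big|\to0,\qquad\text{and}\qquad\frac{F_w(v+s)}{F_w(v)}\to e^{\al s}\quad\text{for all }s>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:FZ} and Lemma \ref{lem:growth}, a.s., for all rational $z\in(0,2)$,
\[
\frac1v\log\sum_np_w(n)z^n=\frac1v\log\frac{F_w(zv)}{F_w(v)}\to\al(z-1).
\]
Fix an outcome for which this holds. If $y>\al$, choose a rational $z>1$ so close to $1$ that $y\log z>\al(z-1)$. Markov's inequality gives $p_w(\{n\ge yv\})\to0$. If $y<\al$, a rational $z<1$ close to $1$ gives $p_w(\{n\le yv\})\to0$ in the same way. So the law of $n/v$ under $p_w$ converges to $\delta_\al$.

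Taking $z=3/2$ shows that, for large $w$ and all $y$,
\[
p_w(\{n\ge yv\})\le\exp\{v(\al-y\log(3/2))\}.
\]
Thus every exponential moment of $n/v$ stays bounded as $w\to\infty$. Both claims follow by uniform integrability, since $F_w(v+s)/F_w(v)=\sum_np_w(n)(1+s/v)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aqs}]
\textit{Step 1: the killing flux.} By \eqref{eq:FZ} and Lemma \ref{lem:chernoff}, a.s., $Z_{w+s}/Z_w\to e^{\al s}$ along $\T$ for all rational $s>0$. The process $Z$ is nondecreasing and the gaps of $\T$ tend to zero. Hence, a.s.,
\begin{equation}\label{eq:ratio}
Z_{r+s}/Z_r\to e^{\al s}\quad\text{as }r\to\infty\text{ in }\R_+,\text{ for all }s\in\R .
\end{equation}
In particular $Z_{r-1}\le e^{-\al/2}Z_r$ for large $r$. Dominated convergence then gives $Z_r^{-1}\int_0^rZ_s\,ds\to1/\al=\la$. The counting process $\cln$ has intensity $Z$, so it is a unit Poisson process run with the clock $\int_0^rZ_s\,ds$, up to the initial value $1$. Therefore $\cln_r/Z_r\to\la$. By \eqref{eq:link} this says that $n/\tau_n\to\la$, and so $R_t\to\la$.

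\medskip\noindent\textit{Step 2: an approximate eigenmeasure.} Let $|f_w|\le C\mathbf 1_w$. A shift of the summation index gives
\[
\eta_u\big(e^{vG}(Gf_w-\al f_w)\big)=\sum_{n\ge0}\Big(\frac nv-\al\Big)\frac{v^n}{n!}\,\eta_u(G^nf_w).
\]
The right side is at most $CF_w(v)\sum_np_w(n)|n/v-\al|$ in absolute value. By Lemma \ref{lem:chernoff} and \eqref{eq:FZ},
\begin{equation}\label{eq:eigen}
\eta_u\big(e^{vG}(f_w-\la Gf_w)\big)=o(Z_w)\quad\text{a.s.}
\end{equation}

\medskip\noindent\textit{Step 3: choice of the test function.} Fix $g$ and $s$, and put
\[
g_w\doteq g\mathbf 1_w,\qquad k_w\doteq g_w-e^{\la s}P_sg_w,\qquad\phi_w\doteq\int_0^se^{\la t}P_tg_w\,dt,\qquad f_w\doteq k_w+\la\phi_w .
\]
All four functions are bounded by $C\mathbf 1_w$. By Fubini's theorem,
\[
Gf_w=\int_0^\infty\Big(1-e^{\la s}1_{\{t>s\}}+\la\int_0^{t\wedge s}e^{\la r}dr\Big)P_tg_w\,dt=\phi_w .
\]
So $f_w-\la Gf_w=k_w$. Now \eqref{eq:eigen} and Lemma \ref{lem:conc} give $\eta_w(k_w)=o(Z_w)$. On the set of ages at most $3Aw-s$ we have $k_w=g-e^{\la s}P_sg$, and for large $w$ this set carries $\eta_w$ by Lemma \ref{lem:age}. In view of \eqref{eq:link}, \eqref{eq:aqs} holds along the times $t=Z_w$, $w\in\T$. By \eqref{eq:ratio}, the ratio of consecutive such times tends to $1$. Since $\|L_t-L_{t'}\|\le2(t'-t)/t'$ for $t\le t'$, \eqref{eq:aqs} follows.
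\end{proof}

\section{Proof of the Selection Theorem}\label{sec:select}

Throughout this section Assumption \ref{assu} holds. We use part (c) in the form
\begin{equation}\label{eq:c}
P_11_{K^c}\le\eps+P_m1 .
\end{equation}

\begin{lemma}\label{lem:sub}
We have $\la<\infty$, and every QSD has rate at most $\la$. If $\la>0$, then the hypotheses of Theorem \ref{thm:aqs} hold.
\end{lemma}

\begin{proof}
Take a compact $K\ni x_0$ with $P_1(x_0,K)>0$. By Assumption \ref{assu}(b), $P_r1_K\ge c'1_K$ for some $c'>0$. Iterating gives $\la<\infty$. If $\nu$ is a QSD with rate $\theta$, take a compact $K\ni x_0$ with $\nu(K)>0$. Then
\[
e^{-\theta(t+r)}=\nu P_{t+r}1\ge c\,\nu(K)P_{t+1}1(x_0),
\]
and so $\theta\le\la$.

Now let $\theta>\la>0$. Choose an integer $m$ with $e^{-\la(m-1)/2}\le1/2$, put $\eps\doteq e^{-\theta}/4$, and take $K$ as in \eqref{eq:c}. Enlarging $K$, we may assume that $x_0\in K$ and $\int_1^\infty P_t(x_0,K)\,dt>0$. We claim that
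\begin{equation}\label{eq:local}
\sup_{n\in\N}e^{\theta n}P_n(x_0,K)=\infty .
\end{equation}
Suppose not, and write $\psi(n)\doteq P_n1(x_0)$. By \eqref{eq:c},
\[
\psi(n)\le Ce^{-\theta n}+\eps\psi(n-1)+\psi(n+m-1).
\]
The sequence $\bar\psi(n)\doteq\sup_{k\ge n}e^{\la k/2}\psi(k)$ is finite by \eqref{eq:lambda}. With $\rho\doteq e^{\la/2-\theta}$, the last display gives
\[
\bar\psi(n)\le C\rho^n+\tfrac14\rho\,\bar\psi(n-1)+\tfrac12\bar\psi(n).
\]
Hence $\bar\psi(n)=O(\rho^n)$ and $\psi(n)=O(e^{-\theta n})$. This contradicts $\theta>\la$ and proves \eqref{eq:local}.

By Assumption \ref{assu}(b), $P_{r+n-1}1_K\ge cP_n(x_0,K)$ on $K$. So \eqref{eq:local} provides a $T>0$ with $e^{\theta T}P_T1_K\ge1_K$. The bounded function $h_0\doteq\int_0^Te^{\theta t}P_t1_K\,dt$ satisfies
\[
e^{\theta s}P_sh_0-h_0=\int_0^se^{\theta t}P_t\big(e^{\theta T}P_T1_K-1_K\big)\,dt\ge0 .
\]
Therefore $h\doteq\int_0^\infty e^{-t}P_th_0\,dt$ is bounded and satisfies \eqref{eq:sub}. We have $h(x)>0$ whenever $G1_K(x)>0$. This holds for every $x$, because Assumption \ref{assu}(b) for the set $\{x,x_0\}$ gives $G1_K(x)\ge c\int_1^\infty P_t(x_0,K)\,dt$. It remains to divide $h$ by its supremum.
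\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:sub}, the existence of a QSD implies $\la>0$. Assume $\la>0$. Then Theorem \ref{thm:aqs} applies and gives (a).

For each integer $m\ge2$, let $K_m$ satisfy \eqref{eq:c} with $\eps=1/m$. Two applications of \eqref{eq:aqs} show that, a.s.,
\[
\limsup_{t\to\infty}L_t(K_m^c)=e^\la\limsup_{t\to\infty}L_t(P_11_{K_m^c})\le e^\la(m^{-1}+e^{-\la m})\quad\text{for all }m .
\]
Thus, a.s., $\{L_{t_j}\}$ is tight for every sequence $t_j\to\infty$. Also, a.s., \eqref{eq:aqs} holds simultaneously for all rational $s>0$ and all $g$ in a countable measure determining subset of $C_b(S)$. By Assumption \ref{assu}(a), every limit point $\nu$ then satisfies $\nu P_s=e^{-\la s}\nu$ for rational $s$. Right continuity extends this to all $s$, so $\nu\in\clm$. This proves (b). It also shows that $\clm$ is nonempty, so that a QSD exists and $\la$ is the largest rate.
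\end{proof}

\section{Speed of the Selection}\label{sec:speed}

\begin{proof}[Proof of Proposition \ref{prop:speed}]
(a) We ignore ages. Let $\nu$ have rate $\theta$, so that $\nu e^{vG}=e^{v/\theta}\nu$. Fix $v>0$ and put $d\doteq e^{-v/\theta}$. By monotone convergence there is a finite $K$ such that, with $\nu_K$ the restriction of $\nu$ to $K$,
\[
\|d\,\nu_Ke^{vG}-\nu\|\le\eps/4 .
\]
Fix a finite sequence of possible transitions that starts at $x_0$, visits all of $K$ and ends with killing. Require the first excursion to follow this sequence, with holding times in suitably chosen intervals of length one. This defines an event $\mathcal E_t$ on which $\eta_0-td\,\nu_K$ is a measure of bounded mass on a fixed finite set, and
\[
\PP(\mathcal E_t)\ge c\exp\{-td\sup_xq_x\},
\]
with $c>0$ independent of $t$.

Given $\eta_0$, the measure $\eta_v-\eta_0$ is a compound Poisson sum whose intensity is linear in $\eta_0$. The summands have integrable mass, since $e^{vG}1(x)\le e^{v/\theta}/\nu(x)<\infty$. By the weak law of large numbers, conditionally on $\mathcal E_t$, $\|\eta_v/t-d\,\nu_Ke^{vG}\|\to0$ in probability. If $\|\eta_v/t-\nu\|\le\eps/2$, then $\|tL_t-\eta_v\|=|t-Z_v|\le t\eps/2$, and so $\|L_t-\nu\|\le\eps$. Hence
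\[
\liminf_{t\to\infty}\frac1t\log\PP(\|L_t-\nu\|\le\eps)\ge-d\sup_xq_x .
\]
Let $v\to\infty$.

(b) By \eqref{eq:laplace}, the measures $e^{-\al u}B(ut)e^{-\la t}dt$ have mass $\al$. Their mass on bounded sets tends to zero as $u\to\infty$. So \eqref{eq:mean} and the hypothesis give $e^{-\al u}\E Z_u\to0$. By Fatou's lemma and $\cln_u/Z_u\to\la$, we get $\liminf_ue^{-\al u}\cln_u=0$ a.s.

The process $\cln$ leaves the value $n$ at time $u_n=\sum_{k\le n}e_k/\tau_k$, where the $e_k$ are i.i.d.\ standard exponential variables independent of $X$. It follows that $\limsup_n(u_n-\la\log n)=\infty$. Since $\sum_k\tau_k^{-2}<\infty$, the series $\sum_k(e_k-1)/\tau_k$ converges a.s. As $1/\tau_k=R_{\tau_k}/k$, we obtain
\[
\limsup_{n\to\infty}\sum_{k\le n}\frac{R_{\tau_k}-\la}k=\infty\quad\text{a.s.}
\]
The claim follows, because $\tau_k\sim k/\la$ and $\sum_{k\ge2}k^{-1}(\log k)^{-1-\eps}<\infty$.
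\end{proof}

\section{The Fleming--Viot System}\label{sec:FV}

In this section the hypotheses of Theorem \ref{thm:FV} are in force. Put
\[
\bar\kappa\doteq\sup_x\kappa(x),\qquad\varrho\doteq1-1/N,\qquad\ell_N\doteq-N\log\varrho .
\]
Note that $\ell_N\to1$. The particle system is irreducible and nonexplosive, and we denote its generator by $\cll_N$. The generator of $Y$ is $\cla V(x)=\sum_yq_{xy}(V(y)-V(x))-\kappa(x)V(x)$.

\subsection{Positive recurrence and the stationary killing rate}
Suppose that $V\ge1$ and $\cla V\le-\theta V$. For a configuration $\mathbf x$ with empirical measure $m$, put $\Sigma\doteq\sum_iV(x_i)$ and $W(\mathbf x)\doteq\log\Sigma\ge0$. A move of particle $i$ to $y$ changes $W$ by at most $(V(y)-V(x_i))/\Sigma$. If particle $i$ is killed, the new value of $\Sigma$ has mean $(\Sigma-V(x_i))/\varrho$. By Jensen's inequality, the mean change of $W$ is then at most $-V(x_i)/\Sigma-\log\varrho$. Adding these contributions gives
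\begin{equation}\label{eq:drift}
\cll_NW\le-\theta+\ell_N\,m(\kappa).
\end{equation}
By Dynkin's formula, localization and Fatou's lemma,
\begin{equation}\label{eq:dynkin}
0\le\E_{\mathbf x}W(\mathbf X_t)\le W(\mathbf x)-\theta t+\frac{\ell_N}N\,\E_{\mathbf x}J_t .
\end{equation}
This applies to every $\theta\in(0,\la)$, with $V(x)=\E_xe^{\theta\zeta}$. Indeed this function is finite by irreducibility and satisfies $\cla V=-\theta V-\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:FV}(a)]
Fix $\theta\in(0,\la)$ and $t$ with $\theta t\ge N^2+1$. Color one particle red, say one that starts at $x$. Let each killed particle take the color of the particle onto which it jumps. A given particle is chosen as a target at rate at most $\bar\kappa$. So the red particles are dominated by independent copies of $Y$ that split in two at rate $\bar\kappa$. The probability that a red particle is killed by time $t$ is therefore at most $e^{\bar\kappa t}\PP_x(\zeta\le t)$.

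Until that happens, each killing adds a red particle with probability at least $1/(N-1)$, and at most $N-1$ can be added. Consequently
\[
\E_{\mathbf x}J_t\le(N-1)^2+(1+N\bar\kappa t)e^{\bar\kappa t}\,\PP_x(\zeta\le t).
\]
By \eqref{eq:remote}, $\E_{\mathbf x}J_t\le N^2$ for all but finitely many $\mathbf x$. For these $\mathbf x$, \eqref{eq:dynkin} and $\ell_N/N\le1$ give $\E_{\mathbf x}W(\mathbf X_t)\le W(\mathbf x)-1$. For the remaining $\mathbf x$ the expectation is finite. Foster's criterion for the chain $\{\mathbf X_{nt}\}_n$ completes the proof.
\end{proof}

Let $\la_N\doteq\E m^N(\kappa)$. By the ergodic theorem, $t^{-1}\E_{\mathbf x}J_t\to N\la_N$. Dividing \eqref{eq:dynkin} by $t$, we find that
\begin{equation}\label{eq:rate}
\ell_N\la_N\ge\theta\quad\text{whenever \eqref{eq:drift} holds for some }W\ge0 .
\end{equation}
In particular $\liminf_N\la_N\ge\la$.

\subsection{Identification of the limit}
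Let $\Phi_t(\mu)\doteq\mu P_t/\mu P_t1$. We use the following estimate of Villemonais \cite{Vil14}, together with $P_t1\ge e^{-\bar\kappa t}$. There is a universal constant $C$ such that, for every initial configuration and every bounded $f$,
\begin{equation}\label{eq:chaos}
\E|m_t(f)-\Phi_t(m_0)(f)|\le\frac{C\|f\|_\infty}{\sqrt N\,m_0P_t1}\le\frac{Ce^{\bar\kappa t}\|f\|_\infty}{\sqrt N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:FV}(b)]
\textit{Step 1: an invariant law.} Let $\bar S\doteq S\cup\{\infty\}$ be the one point compactification, and set $P_t(\infty,\cdot)\doteq\delta_\infty$. By \eqref{eq:remote}, $P_t1(x)\to1$ as $x\to\infty$. Also $P_t(x,y)\to0$, because $P_t(x,y)\PP_y(\zeta\le1)\le\PP_x(\zeta\le t+1)$. Thus $\Phi_t$ is continuous on the compact space $\clp(\bar S)$.

Let $\Pi$ be a subsequential limit of the laws of $m^N$ on $\clp(\bar S)$. By Scheff\'e's lemma it suffices to show that $\Pi(\clm)=1$. Stationarity and \eqref{eq:chaos} show that $\Pi$ is invariant under every $\Phi_t$. They also give
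\[
\la_N=\E\int_0^1\Phi_t(m^N)(\kappa)\,dt+o(1)=\E[-\log m^NP_11]+o(1).
\]
Hence $\int(-\log\mu P_11)\,\Pi(d\mu)\ge\la$.

By Birkhoff's theorem, the limit $\vartheta(\mu)\doteq-\lim_tt^{-1}\log\mu P_t1$ exists $\Pi$-a.s.\ and has mean at least $\la$. If $\mu(\{\infty\})>0$ then $\vartheta(\mu)=0$. If $\mu$ charges a point of $S$ then $\vartheta(\mu)\le\la$, by \eqref{eq:lambda} and irreducibility. It follows that, $\Pi$-a.s., $\vartheta(\mu)=\la$ and $\mu\in\clp(S)$.

\medskip\noindent\textit{Step 2: stationary increments.} Let $\{\mu_t\}_{t\in\R}$ be a stationary process with marginal $\Pi$ and $\mu_{t+s}=\Phi_s(\mu_t)$. By irreducibility $\mu_t(x)>0$ for all $x\in S$. Put $\gamma_t\doteq\mu_0P_t$ for $t\ge0$ and $\gamma_t\doteq\mu_t/\mu_tP_{-t}1$ for $t<0$. Then $\gamma_tP_s=\gamma_{t+s}$ for all $t\in\R$ and $s\ge0$. Fix $x\in S$ and $s>0$, and define
\[
D_n\doteq\log\frac{e^{\la s}\gamma_{(n+1)s}(x)}{\gamma_{ns}(x)}=\log\frac{e^{\la s}(\mu_{ns}P_s)(x)}{\mu_{ns}(x)},\qquad n\in\mathbb Z .
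\]
This sequence is stationary and bounded below by $(\la-q_x)s$. Moreover
\[
\frac1n\sum_{k=0}^{n-1}D_k=\la s+\frac1n\log\mu_0P_{ns}1+\frac1n\log\frac{\mu_{ns}(x)}{\mu_0(x)}\to0
\]
in probability, by Step 1 and stationarity. By the ergodic theorem, $D_0$ is integrable with mean zero. We show below that $D_0=0$ a.s. Applied to all $x$ and all rational $s$, this gives $\mu_0\in\clm$ a.s.

\medskip\noindent\textit{Step 3: bounded rates.} Let $c\doteq\sup_yq_y<\infty$, so that the matrix $\cla+cI$ has nonnegative entries. For $t>-T$,
\[
e^{ct}\gamma_t(x)=e^{-cT}\big(\gamma_{-T}\,e^{(t+T)(\cla+cI)}\big)(x)
\]
is a power series in $t+T$ with nonnegative coefficients. Its logarithm $F(t)$ is therefore a convex function of $\log(t+T)$, that is, $F''(t)+F'(t)/(t+T)\ge0$. Letting $T\to\infty$ shows that $F$ is convex. So $D_n$ is nondecreasing in $n$. A nondecreasing stationary sequence is a.s.\ constant, and by Step 2 the constant is zero.

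\medskip\noindent\textit{Step 4: the recurrent case.} Suppose that $\int_0^\infty e^{\la t}P_t(x,x)\,dt=\infty$. Since $P_{ns}(x,x)\ge e^{-q_xs}P_t(x,x)$ for $(n-1)s\le t\le ns$, we have $\sum_ne^{\la ns}P_{ns}(x,x)=\infty$. Let $f_k$ be $e^{\la ks}$ times the probability that the chain $\{Y_{ns}\}_n$, started at $x$, first returns to $x$ at step $k$. The renewal equation gives $\sum_kf_k\ge1$, and clearly $f_1>0$.

Decomposing $\gamma_0(x)=(\gamma_{-ns}P_{ns})(x)$ according to the previous visit to $x$, and letting $n\to\infty$, we get
\[
1\ge\sum_{k\ge1}f_k\exp\{-(D_{-1}+\dots+D_{-k})\}.
\]
By Jensen's inequality each exponential has expectation at least $1$. Hence $\E e^{-D_{-1}}=1$, which together with $\E D_{-1}=0$ forces $D_{-1}=0$ a.s. By stationarity $D_0=0$ a.s.
\end{proof}

\subsection{A chain for which selection fails}
We need a lower tail bound for $\varrho^{J_a}$, the usual particle estimate of the probability of survival up to time $a$.

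\begin{lemma}\label{lem:lap}
For every configuration $\mathbf x$ and every $a\ge0$,
\[
\E_{\mathbf x}\exp\{-N\varrho^{J_a}\}\le\exp\Big\{-\frac12\sum_iP_a1(x_i)\Big\}.
\]
\end{lemma}

\begin{proof}
Put $w_j\doteq\varrho^j/(1+\varrho^j)$ and
\[
M_t\doteq\prod_i\big(1-w_{J_t}P_{a-t}1(X^i_t)\big),\qquad0\le t\le a .
\]
Split each killing into two stages. First the particle is removed, and its factor becomes $1$. Then it is replaced, and $J$ increases by one. From one replacement up to and including the next removal, the particles are independent killed processes, so $M$ evolves as a martingale.

Consider a replacement. Let $g_i\in[0,1]$ be the values of $P_{a-t}1$ at the $N-1$ surviving particles, and write $w=w_j$ and $w'=w_{j+1}$. In conditional mean, $M$ is multiplied by
\[
\Big(1-\frac{w'}{N-1}\sum_ig_i\Big)\prod_i\frac{1-w'g_i}{1-wg_i}\le\exp\Big\{\Big(\frac{w-w'}{1-w}-\frac{w'}{N-1}\Big)\sum_ig_i\Big\}=1 .
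\]
The last equality holds because $(w-w')/(w'(1-w))=\varrho^{-1}-1$. So $M$ is a bounded supermartingale. Finally $M_a=(1+\varrho^{J_a})^{-N}\ge\exp\{-N\varrho^{J_a}\}$ and $M_0=\prod_i(1-\frac12P_a1(x_i))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FV}(c)]
Let $S=\{0,1,2,\dots\}$ and, for $k\ge1$,
\[
n_k\doteq4^{10^k},\qquad N_k\doteq2^{k+5}\sqrt{n_k}.
\]
From $j\ge1$ the chain jumps to $j-1$ at rate $j$. At $0$ it is killed at rate $1$, and it jumps to $n_k$ at rate $1/N_k$ for each $k$. The chain is irreducible and nonexplosive. The time needed to descend from $j$ to $0$ is distributed as the maximum of $j$ standard exponential variables, so \eqref{eq:remote} holds.

For $\theta\in[0.5,0.55]$ let $V_\theta(j)\doteq\prod_{i=1}^ji/(i-\theta)$, with $V_\theta(0)=1$. Then $\cla V_\theta(j)=-\theta V_\theta(j)$ for $j\ge1$. Since $(1-1/i)^\theta\le1-\theta/i$, we have $V_\theta(j)\le j^\theta/(1-\theta)\le3j^\theta$ for $j\ge1$. In particular
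\[
\cla V_{1/2}(0)\le-1+3\sum_k2^{-k-5}<-\tfrac12,
\]
so $\la\ge1/2$. The chain moves downward only by unit steps, so $\clm$ is a single point (see the first example of Section \ref{sec:examples}).

Fix a large $k$. Write $N=N_k$ and $a=\log n_k$, and run the $N$ particle system in stationarity. Put
\[
U_t\doteq N\varrho^{J_{t+a}-J_t}.
\]
We call a jump from $0$ to $n_k$ under the dynamics of $Y$ a \emph{launch}. Steps 1 and 2 show that $U_0$ is tight as $k\to\infty$. Step 3 shows that $U_0\to\infty$ in probability if $m^N$ has a deterministic limit.

\medskip\noindent\textit{Step 1: an upper bound on $\E\log U_0$.} Define $\theta$ by $n_k^\theta=N/32$, that is, $\theta=\frac12+\frac k{2\cdot10^k}$. For $l<k$ we have $k10^{l-k}\le l/2$, and therefore
\[
\sum_{l\le k}\frac{V_\theta(n_l)}{N_l}\le\frac3{32}\sum_{l\le k}2^{-l+k10^{l-k}}\le\frac3{32}\Big(1+\sum_{l\ge1}2^{-l/2}\Big)\le\frac38\le1-\theta .
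\]
So $\cla V_\theta\le-\theta V_\theta$ would hold if the jumps to $n_l$, $l>k$, were removed. Let $W$ be built from $V_\theta$. Those jumps add to $\cll_NW$ at most $N\sum_{l>k}N_l^{-1}\log(3n_l)$, which is less than $1/a$ for large $k$. Thus \eqref{eq:drift} holds with $\theta-1/a$ in place of $\theta$. By \eqref{eq:rate},
\begin{equation}\label{eq:Uup}
\E\log U_0=\log N-a\ell_N\la_N\le\log32+1 .
\end{equation}

\medskip\noindent\textit{Step 2: the lower tail of $U_0$.} Call a launch \emph{long} if the launched particle takes more than time $a$ to return to $0$. This has probability $1-(1-1/n_k)^{n_k}\ge1/2$. A particle at $0$ is killed at rate $1$ and launched at rate $1/N$, and its descent does not depend on the other particles. Hence the numbers of long launches between successive killings are i.i.d.\ geometric variables with mean at least $1/(2N)$.

Let $y\in\N$, let $\sigma$ be the time of the $(Ny)$th killing, and let $D$ be the number of long launches in $[0,\sigma]$. Then
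\[
\E e^{-D/2}\le\Big(1+\frac{1-e^{-1/2}}{2N}\Big)^{-Ny}\le e^{-y/6}.
\]
On $\{\sigma\le a\}$, these $D$ launches involve distinct particles, none of which is killed in $(\sigma,a]$. If $\{\mathcal G_t\}$ is the natural filtration of the particle system, it follows that on this event
\[
\sum_iP_{a-\sigma}1(X^i_\sigma)\ge\E[D\mid\mathcal G_\sigma].
\]
Now suppose that $U_0\le4^{-y}$. Since $\varrho^N\ge1/4$, this implies $\sigma\le a$ and $N\varrho^{J_a-J_\sigma}\le1$. Apply Lemma \ref{lem:lap} at time $\sigma$, together with the inequalities of Markov and Jensen. We get
\[
\PP(U_0\le4^{-y})\le e\,\E\exp\{-\tfrac12\E[D\mid\mathcal G_\sigma]\}\le e^{1-y/6}.
\]
So the negative part of $\log U_0$ has bounded expectation. By \eqref{eq:Uup} so does the positive part, and $U_0$ is tight.

\medskip\noindent\textit{Step 3: a contradiction.} Suppose that $m^{N_k}(\{0\})$ converges in probability to a constant $c$. By \eqref{eq:rate}, $c\ge1/2$. The process $J$ has intensity $Nm_t(\{0\})$, so $J_j/N\to cj$ in probability for each fixed $j$. By stationarity the same is true of $(J_{a+j}-J_a)/N$. Hence
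\begin{equation}\label{eq:flat}
U_j/U_0\to1\quad\text{in probability, for each }j\in\N .
\end{equation}

The launches have intensity $m_t(\{0\})$, so they converge in law to a Poisson process of rate $c$. With probability tending to one, a launched particle remains above $n_k/4$ for one unit of time. For $x\ge n_k/4$ we have $P_a1(x)\ge1-e^{-1/4}\ge1/5$. Fix $M\in\N$, and let $\sigma'$ be the first integer time at which $\sum_iP_a1(X^i_t)\ge4M$. A Poisson process eventually has $20M$ points in one of the intervals $[j-1,j]$, so $\sigma'$ is tight as $k\to\infty$.

By Lemma \ref{lem:lap}, $\PP(\sigma'<\infty,\,U_{\sigma'}\le M)\le e^{-M}$. Together with \eqref{eq:flat} this gives
\[
\limsup_{k\to\infty}\PP(U_0\le M/2)\le e^{-M}\quad\text{for every }M,
\]
which contradicts Step 2. So $m^{N_k}(\{0\})$ does not converge in probability to a constant.
\end{proof}

\section{Illustrative Examples}\label{sec:examples}

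The descriptions of the QSD quoted below are classical; see \cite{CMS}.

\begin{description}
\item[Downward skip-free chains] In the countable setting, let $S=\{0,1,2,\dots\}$, suppose that $q_{xy}=0$ for $y<x-1$, and let killing occur only at $0$. A QSD with rate $\theta$ satisfies $\sum_{x\ne y}\nu(x)q_{xy}=(q_y-\theta)\nu(y)$, by the forward equation. This determines $\nu(y+1)$ from $\nu(0),\dots,\nu(y)$. So there is at most one QSD for each rate.

Assumption \ref{assu} always holds for such chains. Indeed, the passage times from $x$ to $x-1$, $x\ge1$, are independent, so their sum is either a.s.\ infinite or a.s.\ finite. In the first case \eqref{eq:remote} holds. In the second case, for large $k$ and uniformly in $x\ge k$, the chain reaches $k$ before time $1$ with probability close to one. By nonexplosion, $\{P_1(x,\cdot)\}_x$ is then tight.

Thus, whenever such a chain has a QSD, $L_t$ converges a.s.\ in total variation to the minimal one. This covers birth and death processes, irreducible subcritical Markov branching processes with no moment condition beyond the mean, and the chain of Theorem \ref{thm:FV}(c).

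\item[The M/M/1 queue] Let $Y$ move on $\{1,2,\dots\}$, up at rate $p$ and down at rate $q>p$, and be killed on reaching $0$. With $r=\sqrt{p/q}$, Theorem \ref{thm:main} gives, almost surely,
\[
L_t(\{x\})\to(1-r)^2xr^{x-1},\qquad R_t\to(\sqrt q-\sqrt p)^2 .
\]
By Theorem \ref{thm:FV}(b), $m^N$ converges in probability to the same measure. Here $e^{\la t}P_t1(x_0)$ is of order $t^{-3/2}$, so both parts of Proposition \ref{prop:speed} apply. In particular the error of $R_t$ does not decay like any power of $t$.

\item[Queueing networks] Let $Y$ be an irreducible chain on $\mathbb Z_+^d\setminus\{0\}$ with bounded rates and bounded jumps, killed on reaching the origin. Then \eqref{eq:remote} holds. If the busy period $\zeta$ has an exponential moment, both $L_t$ and $m^N$ approach $\clm$, and $R_t$ converges a.s.\ to the decay rate of the tail of $\zeta$.

\item[Diffusions on the half-line] Let $dY_t=b(Y_t)\,dt+dW_t$ on $S=(0,\infty)$, killed at $0$, where $W$ is a Brownian motion and $b(x)=-1$ or $b(x)=-x$. Assumption \ref{assu}(a) is standard, and (b) is the Harnack inequality. Part (c) holds because the transition density at time $1$ is bounded and $\PP_x(\zeta\le m)\to0$ as $x\to+\infty$. Both processes have exactly one QSD for each rate in $(0,\la]$. For $b(x)=-1$ we obtain $L_t\to xe^{-x}dx$ and $R_t\to1/2$ a.s. For $b(x)=-x$ we obtain $L_t\to2xe^{-x^2}dx$ and $R_t\to1$ a.s.
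\end{description}

\begin{thebibliography}{99}

\bibitem{AFP} D.~Aldous, B.~Flannery and J.L.~Palacios. Two applications of urn processes: the fringe analysis of search trees and the simulation of quasi-stationary distributions of Markov chains. \emph{Probab. Engrg. Inform. Sci.} 2 (1988), 293--307.

\bibitem{AFGJ} A.~Asselah, P.A.~Ferrari, P.~Groisman and M.~Jonckheere. Fleming--Viot selects the minimal quasi-stationary distribution: the Galton--Watson case. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 647--668.

\bibitem{AT} A.~Asselah and M.-N.~Thai. A note on the rightmost particle in a Fleming--Viot process. arXiv:1212.4168.

\bibitem{AK} K.B.~Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} 39 (1968), 1801--1817.

\bibitem{BCV} M.~Bena\"im, N.~Champagnat and D.~Villemonais. Stochastic approximation of quasi-stationary distributions for diffusion processes in a bounded domain. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 57 (2021), 726--739.

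\bibitem{BCl} M.~Bena\"im and B.~Cloez. A stochastic approximation approach to quasi-stationary distributions on finite spaces. \emph{Electron. Commun. Probab.} 20 (2015), 1--13.

\bibitem{BCP} M.~Bena\"im, B.~Cloez and F.~Panloup. Stochastic approximation of quasi-stationary distributions on compact spaces and applications. \emph{Ann. Appl. Probab.} 28 (2018), 2370--2416.

\bibitem{BGZ} J.~Blanchet, P.~Glynn and S.~Zheng. Analysis of a stochastic approximation algorithm for computing quasi-stationary distributions. \emph{Adv. Appl. Probab.} 48 (2016), 792--811.

\bibitem{BC} A.~Budhiraja and F.~Coghi. Jump processes with self-interactions: large deviation asymptotics. arXiv:2510.14659.

\bibitem{BFW} A.~Budhiraja, N.~Fraiman and A.~Waterbury. Approximating quasi-stationary distributions with interacting reinforced random walks. \emph{ESAIM Probab. Stat.} 26 (2022), 69--125.

\bibitem{BWZ} A.~Budhiraja, A.~Waterbury and P.~Zoubouloglou. Large deviations for empirical measures of self-interacting Markov chains. \emph{Stochastic Process. Appl.} 186 (2025), 104640.

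\bibitem{BHM} K.~Burdzy, R.~Ho{\l}yst and P.~March. A Fleming--Viot particle representation of the Dirichlet Laplacian. \emph{Comm. Math. Phys.} 214 (2000), 679--703.

\bibitem{CV} N.~Champagnat and D.~Villemonais. Convergence of the Fleming--Viot process toward the minimal quasi-stationary distribution. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 18 (2021), 1--15.

\bibitem{CMS} P.~Collet, S.~Mart\'inez and J.~San Mart\'in. \emph{Quasi-Stationary Distributions: Markov Chains, Diffusions and Dynamical Systems}. Springer, 2013.

\bibitem{FKMP} P.A.~Ferrari, H.~Kesten, S.~Mart\'inez and P.~Picco. Existence of quasi-stationary distributions. A renewal dynamical approach. \emph{Ann. Probab.} 23 (1995), 501--521.

\bibitem{FM} P.A.~Ferrari and N.~Mari\'c. Quasi stationary distributions and Fleming--Viot processes in countable spaces. \emph{Electron. J. Probab.} 12 (2007), 684--702.

\bibitem{GJ} P.~Groisman and M.~Jonckheere. Simulation of quasi-stationary distributions on countable spaces. \emph{Markov Process. Related Fields} 19 (2013), 521--542.

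\bibitem{JS} M.~Jonckheere and S.~Saglietti. On laws of large numbers in $L^2$ for supercritical branching Markov processes beyond $\lambda$-positivity. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020), 265--295.

\bibitem{KO} J.F.C.~Kingman and S.~Orey. Ratio limit theorems for Markov chains. \emph{Proc. Amer. Math. Soc.} 15 (1964), 907--910.

\bibitem{LS} O.~Louidor and S.~Saglietti. A strong law of large numbers for super-critical branching Brownian motion with absorption. \emph{J. Stat. Phys.} 181 (2020), 1112--1137.

\bibitem{MV} C.~Mailler and D.~Villemonais. Stochastic approximation on noncompact measure spaces and application to measure-valued P\'olya processes. \emph{Ann. Appl. Probab.} 30 (2020), 2393--2438.

\bibitem{Maric} N.~Mari\'c. Fleming--Viot particle system driven by a random walk on $\mathbb N$. \emph{J. Stat. Phys.} 160 (2015), 548--560.

\bibitem{Tough} O.~Tough. Selection principle for the Fleming--Viot process with drift $-1$. arXiv:2306.03585.

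\bibitem{Vil14} D.~Villemonais. General approximation method for the distribution of Markov processes conditioned not to be killed. \emph{ESAIM Probab. Stat.} 18 (2014), 441--467.

\bibitem{Vil15} D.~Villemonais. Minimal quasi-stationary distribution approximation for a birth and death process. \emph{Electron. J. Probab.} 20 (2015), no.~30.

\bibitem{WRS} A.Q.~Wang, G.O.~Roberts and D.~Steinsaltz. An approximation scheme for quasi-stationary distributions of killed diffusions. \emph{Stochastic Process. Appl.} 130 (2020), 3193--3219.

\end{thebibliography}

\end{document}
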